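# A SHORT PROOF OF THE MIRROR COMPARISON THEOREM FOR FRAMED COMPLEX TORI

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. Plan of the paper.** In [Ma], Manin calls two complex tori mirror partners if they are quotients of mutually dual algebraic tori by the same period lattice. His main result about this notion, Theorem 1.3.1 of [Ma], says that after the framings are lifted to 2-forms, the partners become mirror dual in the sense of Golyshev, Lunts and Orlov [GolLO]. The results of [Ma] on quantized theta functions are independent of it and are not discussed here.

Section 1 proves this theorem directly from the definitions. The point is that the linear equations

$$x=-\tau b,\qquad c=\tau^t h,$$

where $\tau$ is a period matrix, can be read in two ways. They describe the complex structure of one torus, and they describe the graph of the 2-form on the other. Section 2 examines the dependence on the choice of lifts.

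**0.2. On the statement.** Lifts are not unique, and the wording in [Ma] does not say how the two lifts are related. The proof given there starts with one lift and compares the second torus with the mirror which [GolLO] constructs from that lift. Accordingly, we prove the theorem in the following form: *one well-becoming lift may be prescribed arbitrarily; the other framed torus then has a matching well-becoming lift; and any two matching lifts are mirror dual.* Neither algebraicity nor positivity is assumed, and the existence of the second lift becomes a conclusion.

One could instead read the theorem as a claim about two lifts chosen independently. That claim is false, even for abelian surfaces (see 2.2). What remains true for such lifts is proved in 2.1.

**0.3. Earlier work.** The proof in [Ma] solves a matrix system for the complex structure operator in terms of $\operatorname{Re}\tau$ and $\operatorname{Im}\tau$. It identifies the answer with a block of an operator from [GolLO], and relies on section 10 of that paper for the mirror relation itself. Kobayashi ([Kob], sec. 2) matches complex and symplectic tori by a block matrix computation of the same kind. For powers of an elliptic curve, see also [Po], Proposition 3.5.1. Below, the matrix of the complex structure is never computed, and only definitions are taken from [Ma] and [GolLO].

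The tools are not new. Describing complex and symplectic structures by their eigenspaces is the basic device of generalized complex geometry ([Hi], [Gu]; see [ACHRW], sec. 2, for a recent account). Exchanging a summand with its dual is the usual T-duality. Ben-Bassat [Be] and Cavalcanti and Gualtieri [CaG] use it to transport such structures, and theirs is the work closest to ours in method. What we add is the choice of coordinates on each torus by means of the 2-form on the *other* one. This reduces the theorem to a comparison of linear equations and reveals the matching condition.

## 1. Comparison of the two mirror relations

**1.1. Framed tori and logarithms.** Let $H$ and $B$ be lattices of rank $n$. A superscript $t$ denotes the dual lattice or the transposed map, and $\langle\,,\rangle$ is the pairing of $H^t$ with $H$. Maps and forms are extended $\mathbf C$-linearly. A 2-form $\varphi$ is also regarded as the map $v\mapsto\varphi(v,\cdot)$.

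Using $\exp(2\pi\sqrt{-1}\,\cdot)$, write the algebraic tori with character groups $H$ and $H^t$ as

$$T(\mathbf C)=H^t_{\mathbf C}/H^t,\qquad T^t(\mathbf C)=H_{\mathbf C}/H .$$

A *mirror dual pair of framed complex tori* $(\mathcal A,i^t)$, $(\mathcal B,i)$ is given by two embeddings with discrete image,

$$i:B\to T(\mathbf C),\qquad i^t:B\to T^t(\mathbf C),$$

with $\mathcal A=T(\mathbf C)/i(B)$ and $\mathcal B=T^t(\mathbf C)/i^t(B)$. Here $i^t$ is just the name of the second map.

A *logarithm* of $i$ is a homomorphism $\tau:B\to H^t_{\mathbf C}$ lifting $i$. This is the same thing as a splitting of

$$0\to H^t\to\Gamma_{\mathcal A}=H_1(\mathcal A,\mathbf Z)\to B\to0 .$$

It identifies $\Gamma_{\mathcal A}$ with $H^t\oplus B$, the pair $(x,b)$ standing for the period $x+\tau b$. Likewise, a logarithm $\sigma:B\to H_{\mathbf C}$ of $i^t$ identifies $\Gamma_{\mathcal B}$ with $H\oplus B$. By discreteness, $\operatorname{Im}\tau$ and $\operatorname{Im}\sigma$ are invertible over $\mathbf R$.

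**1.1.1. Lifts.** We recall the definitions of [Ma], 1.3. A complex alternating form on the homology lattice of a complex torus is *invariant* if the complex structure $J$ preserves it. Equivalently, it vanishes on each of the two eigenspaces of $J$.

A *lift* of $(\mathcal A,i^t)$ is an invariant form $\omega_{\mathcal A}$ on $\Gamma_{\mathcal A}$ for which $H^t$ is isotropic and the induced pairing $H^t\times B\to\mathbf C$ exponentiates to $i^t$. In other words, this pairing is $\langle x,\sigma b\rangle$ for a logarithm $\sigma$ of $i^t$. Since $\operatorname{Im}\sigma$ is invertible, $\operatorname{Im}\omega_{\mathcal A}$ is non-degenerate. The lift is *well-becoming* if $H^t$ has an isotropic complement in $\Gamma_{\mathcal A}$.

Symmetrically, a lift $\omega_{\mathcal B}$ of $(\mathcal B,i)$ determines a logarithm $\tau$ of $i$. Put

$$[\tau,\sigma](b,b')=\langle\tau b,\sigma b'\rangle-\langle\tau b',\sigma b\rangle .$$

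We call the 2-form $\kappa=[\tau,\sigma]$ on $B$ the *discrepancy* of the two lifts. We say that they *match* if $\kappa$ is integral, for example zero.

**1.2. Mirror pairs in the sense of [GolLO].** Consider a complex torus with homology lattice $\Gamma$ and complex structure $J$. Let $\omega=\varphi_1+\sqrt{-1}\,\varphi_2$ be an invariant form with $\varphi_2$ non-degenerate. The lattice $\Lambda=\Gamma\oplus\Gamma^t$ carries the symmetric form

$$Q((v,\ell),(v',\ell'))=\ell(v')+\ell'(v),$$

and $\Lambda_{\mathbf R}$ carries two complex structures:

$$\mathcal J=\begin{pmatrix}J&0\\0&-J^t\end{pmatrix},\qquad
\mathcal I=\begin{pmatrix}1&0\\ \varphi_1&1\end{pmatrix}
\begin{pmatrix}0&-\varphi_2^{-1}\\ \varphi_2&0\end{pmatrix}
\begin{pmatrix}1&0\\-\varphi_1&1\end{pmatrix}.\tag{1.1}$$

The pairs $(\mathcal A,\omega_{\mathcal A})$ and $(\mathcal B,\omega_{\mathcal B})$ are *mirror dual* if there is an isometry of lattices $\alpha:\Lambda_{\mathcal A}\to\Lambda_{\mathcal B}$ with

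$$\alpha\,\mathcal J_{\mathcal A}=\mathcal I_{\mathcal B}\,\alpha,\qquad
\alpha\,\mathcal I_{\mathcal A}=\mathcal J_{\mathcal B}\,\alpha \tag{1.2}$$

(see [GolLO], 0.4.1 and 0.5, or [KaO], sec. 2). The sign convention for $\omega$ is immaterial: if both forms change sign, one conjugates $\alpha$ by $\operatorname{diag}(1,-1)$.

**1.2.1. Eigenspaces.** A complex structure on a real vector space is determined by its $(-\sqrt{-1})$-eigenspace, because the other eigenspace is the complex conjugate. We denote this eigenspace by $L(\cdot)$.

The middle factor of $\mathcal I$ in (1.1) multiplies $(v,\sqrt{-1}\,\varphi_2v)$ by $-\sqrt{-1}$. The left factor sends this vector to $(v,\omega v)$. Counting dimensions, we see that

$$L(\mathcal I)\ \text{is the graph of}\ \omega .\tag{1.3}$$

**1.3. Theorem.** *Let $(\mathcal A,i^t)$, $(\mathcal B,i)$ be a mirror dual pair of framed complex tori.*

*a) Any two matching lifts $(\mathcal A,\omega_{\mathcal A})$, $(\mathcal B,\omega_{\mathcal B})$ are mirror dual in the sense of [GolLO].*

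*b) Every well-becoming lift $\omega_{\mathcal A}$ is matched by a well-becoming lift $\omega_{\mathcal B}$, with discrepancy zero.*

**Proof.** a) Let $\sigma,\tau$ be the logarithms determined by $\omega_{\mathcal A},\omega_{\mathcal B}$. Use $\tau$ to split $\Gamma_{\mathcal A}$ and $\sigma$ to split $\Gamma_{\mathcal B}$, so that

$$\Lambda_{\mathcal A}=H^t\oplus B\oplus H\oplus B^t,\qquad
\Lambda_{\mathcal B}=H\oplus B\oplus H^t\oplus B^t .$$

Define

$$\alpha(x,b,h,c)=(h,b,x,\,c-\kappa b).\tag{1.4}$$

This is an isomorphism of lattices because $\kappa$ is integral. It preserves the quadratic form $\frac12Q=\langle x,h\rangle+c(b)$ because $\kappa$ is alternating.

The holomorphic coordinate on $\mathcal A$ is $x+\tau b$. Thus $L(J_{\mathcal A})$ is its kernel, and $L(-J^t_{\mathcal A})$ consists of the holomorphic covectors $(x,b)\mapsto\langle x+\tau b,h\rangle$. That is,

$$L(\mathcal J_{\mathcal A}):\qquad x=-\tau b,\quad c=\tau^th .\tag{1.5}$$

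Next, we have

$$\omega_{\mathcal B}((h,b),(h',b'))=\langle\tau b',h\rangle-\langle\tau b,h'\rangle-\kappa(b,b').\tag{1.6}$$

Indeed, the definition of $\tau$ gives this formula up to a 2-form in $b,b'$. That form is fixed by the vanishing of $\omega_{\mathcal B}$ on $L(J_{\mathcal B})=\{(-\sigma b,b)\}$. By (1.3), we can now read off

$$L(\mathcal I_{\mathcal B}):\qquad x=-\tau b,\quad c=\tau^th-\kappa b .\tag{1.7}$$

The real map $\alpha$ carries (1.5) onto (1.7), which proves the first identity in (1.2). Interchanging the two tori replaces $\kappa$ by $-\kappa$ and $\alpha$ by $\alpha^{-1}$, and so proves the second.

b) Let $\sigma$ be determined by $\omega_{\mathcal A}$, and let $\tau$ be the logarithm given by an isotropic complement of $H^t$. In the resulting coordinates on $\Gamma_{\mathcal A}$ and $\Gamma_{\mathcal B}$, put

$$\Omega_\sigma=\langle x,\sigma b'\rangle-\langle x',\sigma b\rangle,\qquad
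\Omega_\tau=\langle\tau b',h\rangle-\langle\tau b,h'\rangle .$$

Then $\omega_{\mathcal A}=\Omega_\sigma$. Restrict $\Omega_\sigma$ to the eigenspaces $x=-\tau b$ and $x=-\bar\tau b$, and treat $\Omega_\tau$ in the same way. This gives

$$\begin{aligned}
\Omega_\sigma\ \text{is invariant}&\iff[\tau,\sigma]=[\bar\tau,\sigma]=0,\\
\Omega_\tau\ \text{is invariant}&\iff[\tau,\sigma]=[\tau,\bar\sigma]=0 .
\end{aligned}\tag{1.8}$$

These conditions are equivalent, since $[\bar\tau,\sigma]$ and $[\tau,\bar\sigma]$ are complex conjugate. Hence $\omega_{\mathcal B}=\Omega_\tau$ is a well-becoming lift, and $\kappa=0$. ∎

**1.3.1. Remark.** Following [Ma], 1.3, we have only asked the forms to be invariant. In [GolLO] they are required to lie in $NS\otimes\mathbf C$, where $NS$ is the group of integral invariant forms. The theorem holds with this convention too. Part a) is unaffected, and in b) we must check that $\Omega_\tau$ inherits the property from $\Omega_\sigma$.

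Write $\sigma=\sum s_k\sigma_k$ and $\tau=\sum s_k\tau_k$, where the maps $\sigma_k,\tau_k$ are rational and the numbers $s_k\in\mathbf C$ are linearly independent over $\mathbf Q$. Then $\Omega_\sigma\in NS\otimes\mathbf C$ if and only if each rational form $\Omega_{\sigma_k}$ is invariant. Since $\sigma_k$ is real, (1.8) turns this into $[\tau,\sigma_k]=0$ for all $k$, that is,

$$[\tau_j,\sigma_k]=0\quad\text{for all }j,k.$$

This condition is symmetric in the two tori.

## 2. Independent lifts

Nothing in this section is needed for the proof above. It shows what happens when the matching condition is dropped.

**2.1. Proposition.** *For arbitrary lifts $\omega_{\mathcal A},\omega_{\mathcal B}$, formula (1.4) defines an isometry $\Lambda_{\mathcal A,\mathbf R}\to\Lambda_{\mathcal B,\mathbf R}$ satisfying (1.2). If both lifts lie in $NS\otimes\mathbf C$, it is defined over $\mathbf Q$.*

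**Proof.** In view of the proof of 1.3 a), it suffices to show that $\kappa$ is real, respectively rational.

By (1.6) and its counterpart, $\omega_{\mathcal B}=\Omega_\tau-\kappa$ and $\omega_{\mathcal A}=\Omega_\sigma+\kappa$. These forms also vanish on the conjugate eigenspaces. Therefore $\kappa=[\tau,\bar\sigma]=[\bar\tau,\sigma]$, and $\kappa$ is real.

For the second assertion, expand $\sigma,\tau,\kappa$ as in 1.3.1, with $s_0=1$. Each $\Omega_{\sigma_k}+\kappa_k$ is invariant, so $[\tau,\sigma_k]=\kappa_k$ is rational. Hence $[\tau_j,\sigma_k]=0$ for $j\ne0$. By symmetry, the same holds for $k\ne0$. Thus $\kappa=[\tau_0,\sigma_0]$ is rational. ∎

**2.2. Proposition.** *There is a mirror dual pair of framed abelian surfaces with well-becoming lifts in $NS\otimes\mathbf C$ which are not mirror dual in the sense of [GolLO].*

**Proof.** Take $H=H^t=B=\mathbf Z^2$ with the standard pairing, and fix a transcendental number $r>0$. For a rational symmetric matrix $X$, put $\tau_X=X+\sqrt{-1}\,rE$, where $E$ is the identity. Let $\omega_X$ be the form $\Omega_\sigma$ obtained by taking $\sigma=\tau=\tau_X$. It is invariant by (1.8). Its parts $\varphi_1$ and $\varphi_2/r$ are rational, and for real $v=(x,b)$ we have

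$$\|v\|^2:=\varphi_2(v,Jv)=|x+Xb|^2+r^2|b|^2 .$$

So the torus is an abelian surface, and $\omega_X\in NS\otimes\mathbf C$.

The matrices

$$X_0=\begin{pmatrix}1/2&0\\0&0\end{pmatrix},\qquad
X_1=\begin{pmatrix}1/2&1\\1&0\end{pmatrix}$$

differ by an integral matrix. Therefore $\tau_{X_0}$ and $\tau_{X_1}$ are logarithms of the same period map, which we take as both $i$ and $i^t$. Then $\omega_{\mathcal A}=\omega_{X_0}$ and $\omega_{\mathcal B}=\omega_{X_1}$ are well-becoming lifts. Their discrepancy on the standard basis is $\kappa(e_1,e_2)=-1/2$.

Any isometry satisfying (1.2) preserves the quadratic form $G(\lambda)=Q(\mathcal I\lambda,\mathcal J\lambda)$, which is the generalized metric of [Gu]. We show that $G$ takes the value $r^2$ on $\Lambda_{\mathcal A}$ but not on $\Lambda_{\mathcal B}$.

Write a lattice vector as $\lambda=(v,\varphi_1v+\varphi_2w)$. Then $v=(x,b)$ is integral and $rw=(x',b')$ is rational. The outer factors of $\mathcal I$ in (1.1) preserve $Q$ and commute with $\mathcal J$. Hence

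$$\begin{aligned}
G(\lambda)&=Q\big((-w,\varphi_2v),(Jv,\varphi_2Jw)\big)=\|v\|^2+\|w\|^2\\
&=r^2|b|^2+\big(|x+Xb|^2+|b'|^2\big)+r^{-2}|x'+Xb'|^2 .
\end{aligned}$$

Since $r$ is transcendental, $G(\lambda)=r^2$ means that $|b|=1$, $x=-Xb$ and $w=0$. In this case

$$\lambda=(-Xb,\ b,\ -Xb,\ -X^2b).$$

Thus the value $r^2$ is taken exactly when $Xb$ and $X^2b$ are both integral for $b=e_1$ or for $b=e_2$. For $X_0$, the vector $e_2$ has this property. For $X_1$, neither vector does, because $X_1e_1=X_1^2e_2=(1/2,1)$. ∎
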